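\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Bounds for finite additive bases of every order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n(h,k)$ be the maximal range of a basis of order $h$ consisting of $k$
nonnegative integers. Counting sums shows that the constant
$\sigma_h=\lim_{k\to\infty}h!\,n(h,k)/k^h$ is at most $1$. We prove that
$\Gamma(1+1/h)^h<\sigma_h\leq 0.751+1/(2h)$ for every $h\geq2$, and that
$0.62<\sigma_h<0.76$ for all large $h$. We also prove, for every $h\geq 2$, that
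an arithmetic progression in the $h$-fold sumset of $k$ arbitrary integers has
length at most $(0.94+o(1))k^h/h!$. The case $h=2$ solves a problem of
G\"unt\"urk and Nathanson.
\end{abstract}

\maketitle

\section{Extremal problems for bases of order $h$}

Write $\N_0$ for the set of nonnegative integers, and fix an integer $h\geq2$.
The {\em $h$-fold sumset} of a set $A$ is
\[
hA=\{a_1+\cdots+a_h: a_1,\ldots,a_h\in A\}.
\]
The {\em range} $n(h,A)$ of a finite set $A$ of integers is the largest $n$ for
which $hA$ contains $0,1,\ldots,n-1$. The problem of Rohrbach~\cite{rohr}, also
called the postage stamp problem, is to estimate
\[
n(h,k)=\max\{n(h,A): A\subseteq\N_0,\ |A|\leq k\}.
\]
For example, $3\{0,1,3\}=\{0,1,\ldots,7,9\}$, and so $n(3,3)\geq8$.

There are three companion functions. Let $n'(h,k)$ be the same maximum taken
over sets $A\subseteq\Z$. Let $m(h,k)$ be the greatest number of consecutive
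integers, and $\ell(h,k)$ the greatest length of an arithmetic progression,
in a sumset $hA$ with $A\subseteq\Z$ and $|A|\leq k$. Counting sums, we have
\[
n(h,k)\leq n'(h,k)\leq m(h,k)\leq\ell(h,k)\leq\binom{k+h-1}{h}
=\frac{k^h}{h!}+O_h(k^{h-1}).
\]

For $n(2,k)$ the counting bound was improved by Rohrbach~\cite{rohr},
Moser~\cite{mose}, Moser, Pounder, and Riddell~\cite{mpr}, and
Klotz~\cite{klot}. G\"unt\"urk and Nathanson~\cite{gn} reached the constant
$0.4789$, and Yu~\cite{yu} later proved that
\[
\limsup_{k\to\infty}\frac{n(2,k)}{k^2}\leq0.4585.
\]
For general $h$, Moser, Pounder, and Riddell obtained
\[
\limsup_{k\to\infty}\frac{n(h,k)}{k^h/h!}\leq1-\varepsilon_h,
\]
where $\varepsilon_h$ is positive but decays exponentially with $h$. Bases of
higher order are also treated in~\cite{yu}. As far as we know, no saving
independent of $h$ has been proved before. The arguments just mentioned
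concern sets of nonnegative integers. G\"unt\"urk and
Nathanson~\cite[Section 4]{gn} asked for a nontrivial upper bound for any one of
$n'(2,k)$, $m(2,k)$, and $\ell(2,k)$. The effect of negative elements has been
studied recently in~\cite{nath,dmn}.

In the other direction, Mrose~\cite{mros} and Kohonen~\cite{koho} constructed
bases of order $2$ with ranges asymptotic to $2k^2/7$ and $85k^2/294$. A much
more efficient construction is due to Davis. Adapting it, Jia and
Shen~\cite{js} showed that in cyclic groups the counting bound is
asymptotically attained for every $h$. For an interval, the natural way to
spread the sums evenly is to distribute $A$ with density proportional to
$x^{1/h-1}$. This suggests the formula
\begin{equation}\label{guess}
n(h,k)\sim\Gamma\Big(1+\frac1h\Big)^{h}\,\frac{k^h}{h!}.
\end{equation}
For $h=2$ the right side is $\pi k^2/8$. As $h$ increases, the constant
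$\Gamma(1+1/h)^h$ decreases to $e^{-\gamma}=0.5614\ldots$, where $\gamma$ is
Euler's constant.

We shall show that the truth lies strictly between~(\ref{guess}) and the
counting bound, and stays away from both as $h\to\infty$. The limits
\[
\sigma_h=\lim_{k\to\infty}\frac{n(h,k)}{k^h/h!}
\qquad\text{and}\qquad
\tau_h=\lim_{k\to\infty}\frac{\ell(h,k)}{k^h/h!}
\]
exist, and $n'(h,k)\sim m(h,k)\sim\ell(h,k)$ (Theorem~\ref{thm:limit}). Our main
results are the inequalities
\[
\Gamma\Big(1+\frac1h\Big)^{h}<\sigma_h\leq0.751+\frac1{2h}
\qquad\text{and}\qquad \tau_h\leq0.94
\]
for every $h\geq2$, and
\[
0.62<\sigma_h<0.76
\]
for all large $h$ (Theorems~\ref{thm:upper}, \ref{thm:negative},
and~\ref{thm:lower}). In particular,
\[
\lim_{k\to\infty}\frac{\ell(2,k)}{k^2}\leq0.47,
\]
which answers the question of G\"unt\"urk and Nathanson. We do not find the exact
value of any $\sigma_h$, and for $n(2,k)$ itself our upper bound is weaker than
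Yu's.

Jia and Shen report that Davis also has a construction for the integer problem
at each fixed order. We have not seen that manuscript, and we claim no priority
for the existence of the limit $\sigma_h$. We include a proof because our lower
bounds depend on it. The upper bounds do not.

\section{A problem about convolution powers}

Let $U$ be Lebesgue measure on $[0,1]$. Call $c>0$ {\em admissible} if there is
a Borel probability measure $\mu$ on $\R$ whose $h$-fold convolution satisfies
\[
\mu^{*h}\geq cU.
\]
Call $c$ {\em positively admissible} if $\mu$ can be chosen with support in
$[0,\infty)$. Both properties pass to smaller positive $c$. From now on we
{\em define} $\tau_h$ as the supremum of the admissible numbers, and $\sigma_h$ as
the supremum of the positively admissible numbers. Theorem~\ref{thm:limit}
identifies them with the limits above.

Suppose that a measure $\mu$ has total mass $\|\mu\|$, and that $\mu^{*h}$ is at
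least $\lambda$ times Lebesgue measure on an interval of length $R$. After
translating and scaling, we see that $\lambda R/\|\mu\|^h$ is admissible. It is
positively admissible if $\mu$ is supported in $[0,\infty)$ and the interval is
$[0,R]$.

Put $\theta=1/h$. For $a>0$, let $g_a(x)=x^{a-1}/\Gamma(a)$ for $x>0$ and
$g_a(x)=0$ for $x\leq0$. Let $g_0$ be the unit mass at $0$. The beta integral
gives $g_a*g_b=g_{a+b}$, and so
\[
g_\theta^{*h}(x)=1\quad\text{for $x>0$},
\qquad
\int_0^Rg_\theta(x)\,dx=\frac{R^\theta}{\Gamma(1+\theta)}.
\]
Thus $\Gamma(1+\theta)^h$ is positively admissible. This is the source
of~(\ref{guess}).

\begin{lemma}\label{lem:smooth}
We have
\[
\limsup_{k\to\infty}\frac{\ell(h,k)}{k^h/h!}\leq\tau_h
\qquad\text{and}\qquad
\limsup_{k\to\infty}\frac{n(h,k)}{k^h/h!}\leq\sigma_h.
\]
\end{lemma}

\begin{proof}
Suppose that $|A|=k$ and that $hA$ contains a progression of length $n$. After an
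affine map, $A$ is a set of real numbers and $hA$ contains $0,1,\ldots,n-1$. All
but at most $k^{h-1}$ of these integers are sums of $h$ distinct elements of $A$,
and so have at least $h!$ ordered representations.

Let $L=\lceil k^{h-1/2}\rceil$, and let $\mu$ be the convolution of the uniform
distribution on $A$ with the uniform distribution on $[0,L]$. The $h$-th
convolution power of the second distribution has a density $\kappa$ supported in
$[0,hL]$, with $\kappa\leq1/L$ and $\sum_{j\in\Z}\kappa(x-j)=1$. Hence the density
of $\mu^{*h}$ on $[hL,n-1]$ is at least
\[
\frac{h!}{k^h}\Big(1-\frac{k^{h-1}}{L}\Big).
\]
Since $n=O(k^h)$, it follows that $h!\,n/k^h\leq\tau_h+o(1)$.

If $A\subseteq\N_0$ has range $n$, then no affine map is needed. Add to $\mu$ the
measure with density $(h!)^\theta k^{-1}g_\theta$ on $[0,hL]$. Its mass is $o(1)$,
and the lower bound for the density now holds on $[0,n-1]$. Therefore
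$h!\,n/k^h\leq\sigma_h+o(1)$.
\end{proof}

\section{Adding one more summand}

Let $c$ be positively admissible, with measure $\mu$. Let $X,X_1,\ldots,X_h$ be
independent random variables with distribution $\mu$, and put
\[
S=X_1+\cdots+X_h.
\]
Replacing each variable by its minimum with $1$ does not change the distribution
of $S$ on $[0,1)$, so we may assume that $0\leq X\leq1$. Write the distribution
of $S$ as
\[
cU+\rho,
\]
where $\rho$ is a nonnegative measure of mass $1-c$. The measure $\rho$ records
the wasted sums, and our aim is a lower bound for its mass. Let
\[
a=\E S>0,\qquad V=\Var S.
\]
Then $\E X=a/h$ and $\Var X=V/h$.

The sum $S+X$ is symmetric in its $h+1$ terms. Hence, for every bounded Borel
function $\varphi$,
\begin{equation}\label{identity}
\E\big[S\,\varphi(S+X)\big]=h\,\E\big[X\,\varphi(S+X)\big].
\end{equation}
This is a form of the classical rule for size biasing a sum of independent
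variables (see~\cite{agk}). It is useful here because it involves the
distribution of $S$, on which we have a lower bound, and not that of a sum of
$h-1$ terms. We shall also use Chebyshev's association inequality:
$\Cov(X,H(X))\geq0$ when $H$ is nondecreasing.

We divide the waste into two parts,
\[
\delta_1=\int\Prob(s+X\leq1)\,d\rho(s),\qquad
\delta_2=\int\Prob(s+X>1)\,d\rho(s),
\]
so that
\begin{equation}\label{waste}
\delta_1+\delta_2=1-c.
\end{equation}
We shall see that $\delta_1$ is large when the mean $a$ is small, and that
$\delta_2$ is large when $a$ is large.

\begin{lemma}\label{lem:inside}
Let $v=(1+\theta)a$. If $v<1$, then
\[
\delta_1\geq\frac{c(1-v)^2}{2a}.
\]
\end{lemma}

\begin{proof}
Apply~(\ref{identity}) with $\varphi=\one_{(v,1]}$. On the left side we discard
the contribution of $\rho$. What remains is
\[
c\,\E\int_{\max(v-X,0)}^{1-X}s\,ds
\geq\frac c2\,\E\big[(1-X)^2-(v-X)^2\big]
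=\frac c2(1-v)(1+v-2\theta a).
\]
On the right side, the contribution of $cU$ is at most $h\,\E X\cdot c(1-v)
=ca(1-v)$. By the association inequality, the contribution of $\rho$ is at most
\[
h\int\E\big[X\one_{\{X\leq1-s\}}\big]\,d\rho(s)
\leq h\,\E X\int\Prob(X\leq1-s)\,d\rho(s)=a\delta_1.
\]
Therefore
\[
a\delta_1\geq\frac c2(1-v)(1+v-2\theta a-2a)=\frac c2(1-v)^2. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:outside}
Let $\alpha=1+\theta/2$. Then
\[
\delta_2\geq4\alpha^2c^3\Big(\frac13-a+a^2\Big)-4\alpha\theta c^2a(1-\alpha a).
\]
\end{lemma}

\begin{proof}
Let $H(x)=\Prob(S>1-x)$. Since the distribution of $S$ is at least $cU$, the
function $H(x)-cx$ is nondecreasing on $[0,1]$. Apply~(\ref{identity}) with
$\varphi=\one_{(1,\infty)}$, and subtract $a\,\Prob(S+X>1)$ from both sides. We get
\[
\E\big[(S-a)\one_{\{S+X>1\}}\big]=h\Cov(X,H(X))\geq hc\Var X=cV.
\]
The contribution of $cU$ to the left side is
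\[
c\,\E\int_{1-X}^1(s-a)\,ds=c\Big((1-a)\E X-\frac{\E X^2}2\Big)
=c\theta a(1-\alpha a)-\frac{c\theta V}2.
\]
Consequently,
\begin{equation}\label{tail}
\int(s-a)\,\Prob(s+X>1)\,d\rho(s)\geq\alpha cV-c\theta a(1-\alpha a).
\end{equation}
Since $y\leq\alpha cy^2+1/(4\alpha c)$ for all real $y$, the left side
of~(\ref{tail}) is at most
\[
\alpha c\int(s-a)^2\,d\rho(s)+\frac{\delta_2}{4\alpha c}.
\]
The lemma follows, because
\[
V-\int(s-a)^2\,d\rho(s)=c\int_0^1(s-a)^2\,ds=c\Big(\frac13-a+a^2\Big). \qedhere
\]
\end{proof}

From Lemma~\ref{lem:inside} and the inequality $y^2\geq ay-a^2/4$, we obtain
\[
\delta_1\geq c\Big(\frac{1-v}2-\frac a8\Big)=\frac c2-c\beta a,
\qquad\text{where }\beta=\frac58+\frac\theta2.
\]
This also holds when $v\geq1$, since the right side is then negative. Together
with~(\ref{waste}) and Lemma~\ref{lem:outside}, it gives
\begin{equation}\label{main}
4\alpha^2c^3\Big(\frac13-a+a^2\Big)-4\alpha\theta c^2a(1-\alpha a)
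-c\beta a+\frac{3c}2-1\leq0.
\end{equation}
The left side is a quadratic polynomial in $a$, with positive leading
coefficient. If it has no real root, then $c$ is not positively admissible.

\begin{theorem}\label{thm:upper}
For every $h\geq2$,
\[
\limsup_{k\to\infty}\frac{n(h,k)}{k^h/h!}\leq\sigma_h\leq0.751+\frac1{2h}.
\]
Moreover, $\sigma_3\leq0.87$ and $\sigma_4\leq0.84$.
\end{theorem}

\begin{proof}
The first inequality is Lemma~\ref{lem:smooth}, and the second is trivial for
$h=2$. Put $a=1/2+d$ in~(\ref{main}), so that $1/3-a+a^2=1/12+d^2$. We have
\[
4\alpha a(1-\alpha a)\leq1,\qquad \alpha^2\geq1+\theta,
\]
and, since $(1+0.8\,\theta)^2\leq(1+0.5\,\theta)^2(1+0.6\,\theta)$,
\[
4\alpha^2c^3d^2-c\beta d\geq-\frac{\beta^2}{16\alpha^2c}
\geq-\frac{25+15\theta}{1024c}.
\]
Thus every positively admissible $c$ satisfies
\begin{equation}\label{cubic}
\Big(\frac{19c}{16}+\frac{c^3}3-\frac{25}{1024c}\Big)
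-\theta\Big(\frac c4+c^2-\frac{c^3}3+\frac{15}{1024c}\Big)\leq1.
\end{equation}
For $h\geq3$, inequality~(\ref{cubic}) fails at $c=0.751+\theta/2$. For
$(h,c)=(3,0.87)$ and $(h,c)=(4,0.84)$, the quadratic in~(\ref{main}) has no real
root. These three assertions are checked in the Appendix.
\end{proof}

\section{Bases with negative elements}

If $A$ may contain negative numbers, then $\mu$ can have mass anywhere on the
line, and we have no control of its moments. We use three values of its Fourier
transform instead. The Fourier transform of $U$ has a simple zero, and we shall
see that it passes through this zero too quickly to be near the $h$-th power of a
positive definite function.

Suppose that $0.94$ is admissible, with measure $\mu$. Let $X$ have distribution
$\mu$, and put
\[
\xi=0.55,\qquad Y=e^{2\pi i\xi(X-\theta/2)},\qquad z_j=\E\,Y^j.
\]
Since $\mu^{*h}-0.94\,U$ is a nonnegative measure of mass $0.06$, we have
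\begin{equation}\label{discs}
|z_j^h-B_j|\leq0.06,\qquad\text{where } B_j=0.94\,\frac{\sin(\pi j\xi)}{\pi j\xi}.
\end{equation}
The first three centers are
\[
B_1=0.5373\ldots,\qquad B_2=-0.08405\ldots,\qquad B_3=-0.1615\ldots.
\]

\begin{theorem}\label{thm:negative}
For every $h\geq2$,
\[
\limsup_{k\to\infty}\frac{\ell(h,k)}{k^h/h!}\leq\tau_h\leq0.94.
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:smooth}, it suffices to show that~(\ref{discs}) is impossible.

First let $h=2$. Then $(\re z_1)^2\geq\re(z_1^2)\geq0.4773$, and so
$|\re z_1|>0.6908$. For real $B<0$ and complex $z$, we have
\[
|z^2-B|^2=(|z|^2-|B|)^2+4|B|(\re z)^2.
\]
Hence $|\re z_j|\leq0.03/\sqrt{|B_j|}$ for $j=2,3$, which gives
$|\re z_2|<0.1036$ and $|\re z_3|<0.0747$. Now
\[
0\leq\E\,|3-5Y+5Y^2-3Y^3|^2=68-110\re z_1+60\re z_2-18\re z_3.
\]
Using this inequality for both $Y$ and $-Y$, we obtain the contradiction
\[
75.9<110\,|\re z_1|\leq68+60\,|\re z_2|+18\,|\re z_3|<75.6.
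\]

Next let $h\geq3$. We have $|z_1|^h>0.477$ and
\[
|z_2-z_1^2|=|\E(Y-z_1)^2|\leq\E|Y-z_1|^2=1-|z_1|^2.
\]
Thus $z_2=z_1^2\zeta$ with $|\zeta-1|\leq0.477^{-2/h}-1<1$. The function
$\arcsin(e^x-1)$ is convex on $[0,\log2)$ and vanishes at $0$, so
\[
h\,|\arg\zeta|\leq h\arcsin(0.477^{-2/h}-1)\leq3\arcsin(0.477^{-2/3}-1)<2.08.
\]
By~(\ref{discs}) we have $|\arg z_1^h|\leq\arcsin(0.06/B_1)<0.112$. Since
$z_2^h=(z_1^h)^2\zeta^h$, it follows that
\[
|\arg z_2^h|<2.31.
\]
But~(\ref{discs}) also gives
\[
|\arg z_2^h|\geq\pi-\arcsin(0.06/|B_2|)>2.34.
\]
This contradiction proves the theorem.
\end{proof}

\section{From measures to bases}

We now reverse Lemma~\ref{lem:smooth}. We use the following result of Jia and
Shen~\cite[Theorem 3, with $\lambda=1$]{js}.
\begin{quote}
{\em For fixed $h$ and all large $M$, there is a subset of $\Z/M\Z$ with
$(1+o(1))(h!\,M)^{1/h}$ elements such that every residue is a sum of $h$ distinct
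elements of this subset.}
\end{quote}
The first step is a construction in $\Z\times\F_2^D$. The plan of labelling the
vertices of a hypergraph and replacing each vertex by a set is due to Davis
(see~\cite{js}). The use of the $q+1$ lines through the origin of a plane over
$\F_q$, with one plane for each target, follows Li, Li, and
Luo~\cite[Section 3]{lll}, who adapt it from earlier work on covering codes.

\begin{lemma}\label{lem:model}
Let $c$ be admissible, let $t\geq h$, and let $\varepsilon>0$. For every large
integer $Q$ there are an integer $D$ and sets
$C_1,\ldots,C_t\subseteq\Z\times\F_2^D$ such that
\[
|C_i|^h\leq(1+\varepsilon)\,2^DQ/c
\]
for all $i$, and
\[
\{0,1,\ldots,Q-1\}\times\F_2^D\subseteq\sum_{i\in I}C_i
\]
for every $h$-element set $I\subseteq\{1,\ldots,t\}$. If $c$ is positively
admissible, then the sets $C_i$ can be chosen in $\N_0\times\F_2^D$.
\end{lemma}

\begin{proof}
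Let $T=\binom th$, and let $\eta>0$ be small in terms of $h$, $t$, $c$, and
$\varepsilon$. Let $q\geq\eta^{-3}$ be a power of $2$. Fix a continuous probability
density $\kappa$ supported in $[0,\eta/h]$. Condition the measure $\mu$ on a large
compact interval, and convolve it with $\kappa$. Since $\kappa^{*h}$ is bounded,
we obtain a continuous, compactly supported probability density $f$ with
\[
f^{*h}(x)\geq(1-\eta)c\qquad\text{for }\eta\leq x\leq1.
\]
If $\mu$ is supported in $[0,\infty)$, then so is $f$.

\subsubsection*{Choosing the marks}
Take $t$ disjoint classes, each with
\[
N=\Big\lceil\Big(\frac{(1+2\eta)(q+1)Q}{(1-\eta)c}\Big)^{1/h}\Big\rceil
\]
vertices. Give each vertex $v$ the mark $s_v=\lfloor QX_v\rfloor$, where the $X_v$
are independent with density $f$. A {\em target} is a pair $(I,s)$ with $|I|=h$
and $s\in\{0,\ldots,Q-1\}$. A {\em representation} of $(I,s)$ is a set of $h$
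vertices, one from each class in $I$, whose marks have sum $s$.

Let $s\geq\eta Q$. By Riemann sums, $h$ given marks have sum $s$ with probability
$(f^{*h}(s/Q)+o(1))/Q$, uniformly in $s$ as $Q\to\infty$. So the mean number of
representations of $(I,s)$ is some $\lambda\geq(1+\eta)(q+1)$. Two distinct
$h$-element sets of vertices both have sum $s$ with probability $O(Q^{-2})$,
because each has a vertex that is not in the other. There are
$O(N^{2h-1})=o(Q^2)$ such pairs that intersect. Therefore the representations of
$(I,s)$ are pairwise disjoint with probability $1-o(1)$, and the variance of
their number is at most $\lambda+o(1)$. By Chebyshev's inequality, the probability
that there are not $q+1$ disjoint representations is at most
\[
\frac{\lambda}{(\lambda-q-1)^2}+o(1)\leq\frac{1+\eta}{\eta^2(q+1)}+o(1)\leq2\eta.
\]
We can thus fix the marks so that all but $4\eta TQ$ of the $TQ$ targets have
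$q+1$ disjoint representations. For each such target select $q+1$ of them that
are disjoint, and call these its {\em edges}. An edge determines its target.

\subsubsection*{Choosing subspaces}
Let $d$ be large. Write $G=\F_q^{hd+1}$ as $G_0\oplus R$, where $G_0$ is a direct
sum of $TQ$ planes, one for each target. To the $q+1$ edges $e$ of a target assign
pairwise nonproportional nonzero linear forms $\phi_e$ on its plane, extended by
zero on the other summands of $G$. The kernels of these $q+1$ forms cover $G$.

For each vertex $v$, let $\Phi_v$ be the span of the forms $\phi_e$ with $v\in e$.
At most one of these forms comes from each plane. Suppose that $e$ is an edge,
and that a nonzero form belonging to one plane lies in $\Phi_v$ for every
$v\in e$. Then all the vertices of $e$ lie in a single edge of the corresponding
target, and that edge is $e$. Hence
\begin{equation}\label{intersection}
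\bigcap_{v\in e}\Phi_v=\F_q\phi_e.
\end{equation}

Independently for each $v$, let $L_v$ be the span of $d$ independent uniform
random vectors in the common kernel of the forms in $\Phi_v$. Then
$\sum_{v\in e}L_v\subseteq\ker\phi_e$. Say that $e$ {\em fails} if this inclusion
is strict. The space $\ker\phi_e$ has fewer than $q^{hd}/(q-1)$ hyperplanes, and
each is cut out by a form $\psi\notin\F_q\phi_e$. If $\psi\notin\Phi_v$, then
$\psi$ vanishes on $L_v$ with probability $q^{-d}$. By~(\ref{intersection}), this
applies to at least one $v\in e$. It applies to every $v\in e$, except for at most
$hq^{TQ}$ hyperplanes. So $e$ fails with probability at most
\[
\frac1{q-1}+hq^{TQ-d}\leq\eta.
\]
Fix subspaces for which at most $\eta TQ(q+1)$ edges fail. Let $C_i'$ be the union
of the sets $\{s_v\}\times L_v$ over the vertices of class $i$. Then
\[
|C_i'|^h\leq N^hq^{hd}\leq(1+O(\eta))\,Q|G|/c.
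\]

\subsubsection*{Covering the remainder}
For each $I$, let $Z_I\subseteq\N_0\times G$ be the union of the sets
$\{s\}\times G$ for the targets $(I,s)$ without edges, and of the sets
$\{s\}\times\ker\phi_e$ for the failed edges $e$ of the targets $(I,s)$. Every
point of $\{0,\ldots,Q-1\}\times G$ outside $Z_I$ belongs to $\sum_{i\in I}C_i'$.
The union of all the $Z_I$ has the form $Z+R$ with $Z\subseteq\N_0\times G_0$, and
\[
|Z||R|\leq4\eta TQ|G|+\eta TQ(q+1)|G|/q\leq6\eta TQ|G|.
\]
Let $w$ be the least power of $2$ with $w^h\geq6\eta TQ|G|$. For large $d$ we have
$w^{h-1}\leq|R|$, and we can write $R=R_1\oplus\cdots\oplus R_h$ over $\F_2$ with
$|R_2|=\cdots=|R_h|=w$. Then $|Z+R_1|\leq w$. Identify $G$ with $\{0\}\times G$,
and put
\[
C_i=C_i'\cup(Z+R_1)\cup R_2\cup\cdots\cup R_h.
\]
These sets have the required covering property, with $G\cong\F_2^D$. We have added
at most $hw\leq2h(6\eta TQ|G|)^{1/h}$ elements to each $C_i'$, so the bound for
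$|C_i|$ holds when $\eta$ is small enough.
\end{proof}

It remains to move this construction to the integers, where carries occur. For
this we use algebraic integers whose differences are units. Such sequences were
used by Lenstra~\cite{lens} in the study of Euclidean number fields.

\begin{theorem}\label{thm:limit}
For every $h\geq2$, as $k\to\infty$,
\[
n(h,k)\sim\sigma_h\frac{k^h}{h!}\qquad\text{and}\qquad
n'(h,k)\sim m(h,k)\sim\ell(h,k)\sim\tau_h\frac{k^h}{h!}.
\]
\end{theorem}

\begin{proof}
Translating $A$ shows that $n'(h,k)>m(h,k)-h$. By Lemma~\ref{lem:smooth}, we need
only the lower bounds for $m(h,k)$ and $n(h,k)$. Let $c$ be admissible and let
$\varepsilon>0$. By the theorem of Jia and Shen, there are an integer $M$ and
residues $\beta_1,\ldots,\beta_t\in\{0,\ldots,M-1\}$, with
\[
t^h\leq(1+\varepsilon)\,h!\,M,
\]
such that every integer is congruent modulo $M$ to $\sum_{i\in I}\beta_i$ for
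some $h$-element set $I$.

Let $p>t$ be a prime, let $\omega$ be a primitive $p$th root of unity, and put
$\alpha_i=(\omega^i-1)/(\omega-1)$ for $1\leq i\leq t$. For $i\neq j$, the difference
$\alpha_i-\alpha_j$ is a unit of $\Z[\omega]$. For a positive integer $d$, identify
$\Z[\omega]^d$ with $\Z^r$, where $r=(p-1)d$, using the same integral basis in
each factor. Let $E=hr$, and define
\[
W_i:\Z^r\to\Z^E,\qquad W_iy=(y,\alpha_iy,\ldots,\alpha_i^{h-1}y).
\]
If $|I|=h$, then the map
\[
W_I:(y_i)_{i\in I}\mapsto\sum_{i\in I}W_iy_i
\]
is an automorphism of $\Z^E$, because its Vandermonde determinant is a unit. It is
a direct sum of $d$ copies of one map. So there is an integer $K$, independent of
$d$, that bounds the operator norms of all $W_I$ and $W_I^{-1}$ with respect to
the maximum norm.

Let $Q$ be large, and take $D$ and $C_1,\ldots,C_t$ from Lemma~\ref{lem:model}.
Choose $d$ so that $E>D$. We regard an element of $\F_2^D$ as a vector in
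$\{0,1\}^E$ whose last $E-D$ coordinates vanish. Put $J=K(K+h+2)$, and let
$P\geq J$ be an integer. Let $q_j=2$ for $j\leq D$ and $q_j=1$ for $D<j\leq E$, and
define
\[
b_1=1,\qquad b_{j+1}=q_jPb_j,\qquad b=b_{E+1}=2^DP^E,\qquad
\pi(z)=\sum_{j=1}^Ez_jb_j.
\]
Let $A$ be the set of all integers
\[
\beta_i+M\big(\pi(W_iy+Px)+bs\big),
\]
where $1\leq i\leq t$, $(s,x)\in C_i$, and $y\in\{-J,\ldots,P+J\}^r$. Then
\begin{equation}\label{size}
|A|^h\leq(1+\varepsilon)^2\Big(1+\frac{2J+1}P\Big)^{E}\,\frac{h!}c\,QMb.
\end{equation}

We claim that $hA$ contains every integer $n$ with
\begin{equation}\label{covered}
(K+3)Mb\leq n<(Q-K-2)Mb.
\end{equation}
Choose $I$ with $\sum_{i\in I}\beta_i\equiv n\pmod M$. Expanding the quotient in
mixed radix, we have
\[
n=\sum_{i\in I}\beta_i+M(\pi(z)+bs),
\]
where $0\leq z_j<q_jP$ and $K+2\leq s\leq Q-K-3$. Since $W_I$ is invertible
modulo $P$, we can write
\[
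z=W_Iy+Pu,\qquad y\in\{0,\ldots,P-1\}^E,\quad u\in\Z^E.
\]
Then $|u_j|\leq K+2$ for all $j$, and so $0\leq s+u_E\leq Q-1$. By
Lemma~\ref{lem:model}, there are elements $(s_i,x_i)\in C_i$ for $i\in I$, and
integers $e_1,\ldots,e_E$, such that
\[
\sum_{i\in I}s_i=s+u_E,\qquad \sum_{i\in I}x_i=u+(q_1e_1,\ldots,q_Ee_E).
\]
Here $|e_j|\leq K+h+2$ and $e_E=-u_E$. Let $e'=(0,e_1,\ldots,e_{E-1})$ be the
vector of carries. Since $Pq_jb_j=b_{j+1}$, we have
\[
\sum_{i\in I}\big(\pi(Px_i)+bs_i\big)=\pi(Pu+e')+bs.
\]
Finally, let $(y_i)_{i\in I}=y-W_I^{-1}e'$. Its coordinates lie between $-J$ and
$P+J$, and $\sum_{i\in I}W_iy_i=W_Iy-e'$. Hence
\[
\sum_{i\in I}\big(\pi(W_iy_i+Px_i)+bs_i\big)=\pi(z)+bs,
\]
which proves the claim.

Now suppose that $c$ is positively admissible, so that $s\geq0$ for all
$(s,x)\in C_i$. For the vectors $y$ in the definition of $A$, we have
\[
|\pi(W_iy)|\leq K(P+J)\sum_{j=1}^Eb_j\leq4KPb_E=4Kb.
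\]
Thus $A+4KMb\subseteq\N_0$. Let $w=\lceil((4hK+K+3)Mb)^{1/h}\rceil$, and adjoin to
$A+4KMb$ the integers $jw^i$ with $0\leq j<w$ and $0\leq i<h$. The resulting set
of nonnegative integers has at most $|A|+hw$ elements, and by~(\ref{covered}) its
range is at least $(Q-K-2)Mb$.

Recall that $K$ does not depend on $Q$. Let $c'<c$. Take first $\varepsilon$ small
and then $Q$ large, and put $n_P=(Q-2K-5)M2^DP^E$. By~(\ref{size}), in both cases
we have, for all large $P$, a set of at most $(h!\,n_P/c')^{1/h}$ elements whose
$h$-fold sumset contains $n_P$ consecutive integers. In the second case the set
lies in $\N_0$ and these integers begin at $0$. Since $n_{P+1}/n_P\to1$, and since
the extremal functions are nondecreasing in $k$, the lower bounds follow.
\end{proof}

\section{Improving the density $x^{1/h-1}$}

The convolution power $g_\theta^{*h}$ is exactly $1$ on the interval to be covered,
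and one might expect that $g_\theta$ cannot be improved. We shall improve it by
concentrating some mass just below the middle of the interval. This wastes some
sums there, but pairs of the concentrated elements cover a piece at the far end.
A similar phenomenon is known for the corresponding packing problem, where
Matolcsi and Vinuesa~\cite{mv} showed that the density $x^{-1/2}$ is not optimal.

\begin{theorem}\label{thm:lower}
For every $h\geq2$,
\[
\sigma_h>\Gamma\Big(1+\frac1h\Big)^h.
\]
Moreover, $\sigma_h>0.62$ for all sufficiently large $h$.
\end{theorem}

\begin{proof}
Fix $h$. Let $\psi$ be a smooth function with $0\leq\psi\leq1$, equal to $1$ on
$(-\infty,1]$ and to $0$ on $[2,\infty)$. The function $\chi=(1-\psi)g_{1-\theta}$
is smooth, and $\chi'$ is bounded and integrable. So $G=g_\theta*\chi'$ is
bounded, vanishes on $(-\infty,1]$, and satisfies $g_{1-\theta}*G=\chi$. For $L>0$
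put $G_L(x)=G(x/L)/L$. By scaling,
\begin{equation}\label{cutoff}
g_{1-\theta}(x)-(g_{1-\theta}*G_L)(x)=g_{1-\theta}(x)\,\psi(x/L).
\end{equation}

Let $\eta>0$ be small, and define
\[
\lambda=\big(2h\,g_\theta(2)\,g_{2-\theta}(\eta)\big)^{1/2},\qquad
B=\lambda g_\theta\one_{(0,\eta]},\qquad
L=\frac{\sup|G|}{g_\theta(3)}\int B.
\]
Both $\int B$ and $L$ are constant multiples of $\eta^{(1+\theta)/2}$. We may
therefore assume that $\eta\leq L\leq1/6$. Let
\[
p(x)=(B-B*G_L)(x-1),\qquad F=g_\theta+p.
\]
Since $|B*G_L|\leq g_\theta(3)$, we have $F\geq0$ on $(0,3]$ and
$F\leq2g_\theta(2)$ on $[2,3]$. Since $p$ is supported in $[1,\infty)$, we have
\[
F^{*h}=1+h\,g_{1-\theta}*p+\binom h2g_{1-2\theta}*p*p\qquad\text{on }(0,3).
\]
By~(\ref{cutoff}), the function $H=g_{1-\theta}*p$ is nonnegative, is supported in
$[1,3/2]$, and has integral $O(L^{2-\theta})$. Also
$p(x)=\lambda g_\theta(x-1)$ for $x\leq1+\eta$. So $g_{1-2\theta}*p*p$ is $0$ on
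$(0,2)$ and is $\lambda^2$ on $(2,2+\eta)$. Thus $F^{*h}\geq1$ on $(0,2)$, and
$F^{*h}\geq1+\lambda^2$ on $(2,2+\eta)$.

Let $f=F\one_{(0,2]}$. If $h$ nonnegative numbers have sum $x\in(2,2+\eta)$ and
one of them exceeds $2$, then the others are less than $\eta$. On $(0,\eta)$ we
have $F=g_\theta$. Hence
\[
F^{*h}(x)-f^{*h}(x)=h\int_2^xF(y)\,g_{1-\theta}(x-y)\,dy\leq\lambda^2.
\]
It follows that $f^{*h}\geq1$ almost everywhere on $(0,2+\eta)$. Moreover,
\[
\int f=\frac{2^\theta}{\Gamma(1+\theta)}+(g_\theta*H)(2)
=\frac{2^\theta}{\Gamma(1+\theta)}+O\big(\eta^{(1+\theta)(2-\theta)/2}\big).
\]
The exponent is $1+\theta(1-\theta)/2>1$. Therefore
\[
\sigma_h\geq\frac{2+\eta}{(\int f)^h}
=\Gamma(1+\theta)^h\Big(1+\frac\eta2+o(\eta)\Big)
\]
as $\eta\to0$. This proves the first assertion.

For large $h$ a single point mass is enough. Let $f=g_\theta\one_{(0,1]}$, let
$\lambda=0.694$, and let $\mu$ be the measure with density $f$ together with a
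mass $\lambda/h$ at the point $1$. As $h\to\infty$,
\[
\|\mu\|^h=\Big(\frac1{\Gamma(1+\theta)}+\lambda\theta\Big)^h\to e^{\gamma+\lambda}.
\]
Let $j\in\{h,h-1,h-2\}$. A union bound over the summand that exceeds $1$ gives
\[
f^{*j}\geq g_{j\theta}-j\,(g_\theta\one_{(1,\infty)})*g_{(j-1)\theta}.
\]
As $h\to\infty$, we have $g_{j\theta}\geq g_{j\theta}(3)=1-o(1)$ on $(0,3]$. Also
$jg_\theta(y)\to1/y$ uniformly on $[1,3]$, and $g_{(j-1)\theta}\to1$ in
$L^1(0,3)$. Hence $f^{*j}\geq R-o(1)$ uniformly on $(0,3]$, where
\[
R(x)=\begin{cases}0&\text{for $x\leq0$,}\\ 1&\text{for $0<x\leq1$,}\\
1-\log x&\text{for $x>1$.}\end{cases}
\]
Keeping the terms of $\mu^{*h}$ that use the point mass at most twice, we see that
$\mu^{*h}$ has density at least
\begin{equation}\label{dickman}
R(x)+\lambda R(x-1)+\frac{\lambda^2}2R(x-2)-o(1)
\end{equation}
on $(0,3]$. In the Appendix we check that the main term is at least $1$ for
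$0<x\leq2.215$. Therefore
\[
\liminf_{h\to\infty}\sigma_h\geq2.215\,e^{-\gamma-0.694}>0.621. \qedhere
\]
\end{proof}

In particular, Theorems~\ref{thm:upper}, \ref{thm:limit}, and~\ref{thm:lower} give
\[
\lim_{k\to\infty}\frac{n(2,k)}{k^2}>\frac\pi8,\qquad
0.712<\sigma_3\leq0.87,\qquad 0.674<\sigma_4\leq0.84.
\]

\section{Open problems}

The value of $\sigma_h$ is unknown for every $h\geq2$. Theorem~\ref{thm:lower}
rules out the most natural formula, and we have no other to propose. Does
$\sigma_h$ converge as $h\to\infty$? All of its limit points lie between $0.621$
and $0.751$.

We do not know whether $\tau_h>\sigma_h$ for any $h$. By Theorem~\ref{thm:limit},
this asks whether negative elements can increase the range of a large basis by a
constant factor. It is the asymptotic form of a question of
Nathanson~\cite{nath}.

Finally, the construction in Section 5 needs a very large number of elements. It
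would be interesting to know whether
\[
n(h,k)=\sigma_h\frac{k^h}{h!}+O(k^{h-\delta})
\]
for some $\delta=\delta(h)>0$.

\section*{Appendix}

This appendix contains the numerical work.

\subsection*{Computations for Theorem~\ref{thm:upper}}
Write the left side of~(\ref{cubic}) as $P_1(c)-\theta P_2(c)$. We have
\[
P_1(0.751)>0.89181+0.14118-0.03251>1,
\]
and $P_1'(c)>19/16+0.751^2>1.75$ for $c\geq0.751$. Let $h\geq3$ and
$c=0.751+\theta/2$. Then $P_1(c)>1+0.875\,\theta$ and $c<0.918$. Since
$c/4+c^2-c^3/3$ is increasing on $[0,1]$,
\[
P_2(c)<\frac{0.918}4+0.918^2-\frac{0.918^3}3+\frac{15}{1024\cdot0.751}<0.84.
\]
Thus $P_1(c)-\theta P_2(c)>1$.

Write the left side of~(\ref{main}) as $A_2a^2-A_1a+A_0$, where
\[
A_2=4\alpha^2c^2(c+\theta),\qquad
A_1=c\,(4\alpha^2c^2+4\alpha\theta c+\beta),\qquad
A_0=\frac{4\alpha^2c^3}3+\frac{3c}2-1.
\]
For $h=3$ and $c=0.87$, we have $A_2>4.958$, $0<A_1<5.452$, and $A_0>1.5$, so
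\[
A_1^2<29.73<29.74<4A_0A_2.
\]
For $h=4$ and $c=0.84$, we have $A_2>3.893$, $0<A_1<4.425$, and $A_0>1.26$, so
\[
A_1^2<19.59<19.62<4A_0A_2.
\]

\subsection*{Computations for Theorem~\ref{thm:negative}}
The values of $B_1$, $B_2$, and $B_3$ come from
\[
\sin(0.55\pi)=0.98768\ldots,\quad \sin(1.1\pi)=-0.30901\ldots,\quad
\sin(1.65\pi)=-0.89100\ldots.
\]
The three bounds for arcsines follow from
\begin{align*}
0.477^{-2/3}-1&<0.6381<\sin0.693,\\
0.06/B_1&<0.1117<\sin0.112,\\
0.06/|B_2|&<0.714<\sin0.8.
\end{align*}

\subsection*{Computations for Theorem~\ref{thm:lower}}
The main term of~(\ref{dickman}) equals $1$ on $(0,1]$. On $(1,2]$ it equals
$1-\log x+\lambda$, which exceeds $1$ because $\lambda>\log2$. On $(2,3]$ it equals
\[
1-\log x+\lambda\big(1-\log(x-1)\big)+\frac{\lambda^2}2.
\]
This function is decreasing. Since $\log2.215<0.7953$ and $\log1.215<0.1948$, its
value at $x=2.215$ is greater than
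\[
0.2047+0.5588+0.2408>1.
\]
Finally, $e^{-\gamma-0.694}>0.2804$ and $2.215\cdot0.2804>0.621$.

\end{document}
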